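\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dnqv}{$\text{D}n\text{Q}v$}
\newcommand{\gr}{\,\rightarrow}
\newcommand{\gl}{\,\leftarrow}

\begin{document}

\begin{frontmatter}

\title{Optimal qubit counts for quantum encodings of fluid dynamic lattice gas automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice gas cellular automaton (LGCA) on $N$ sites can be written into $O(\log N)$ qubits, but the usual encodings of this size do not support both collision and streaming. Existing impossibility proofs concern particular encodings and leave open whether another one could succeed. We answer this question with lower bounds that are tight up to constant factors. For the D1Q3, HPP and FHP models, every encoding on which collision and streaming can both be carried out needs $\Omega(N)$ qubits. The encoded states are arbitrary, the operations may use measurements and postselection, and the readout needs only a nonzero bias. We then consider algorithms that are free to simulate $T$ time steps by any means. For HPP and FHP, an algorithm that reads the initial data $p$ times, in any fixed order, needs $\Omega(\min(T^2,N)/p)$ qubits. The optimal memory for one pass is $\Theta(\min(T^2,N)+\log N)$, so the space-time encoding of Schalkers and M\"oller is asymptotically optimal. The proofs confine all collisions to one row of the lattice, where the gas computes an inner product of a constant fraction of its initial bits.
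\end{abstract}

\begin{keyword}
Cellular automata \sep Lattice gas \sep Quantum computing \sep Data encoding \sep Lower bounds
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

A \textit{lattice gas cellular automaton} (LGCA) of type \dnqv{} keeps $v$ bits at each of the $N$ sites of an $n$-dimensional lattice. The bits record which of $v$ velocities are occupied by a particle. The gas evolves by alternating a local \textit{collision} with a \textit{streaming} step, which moves each particle along its velocity. We consider the one-dimensional D1Q3 model, the HPP model on the square lattice~\cite{hpp}, and the FHP model on the triangular lattice~\cite{fhp}. The last of these is the standard LGCA for the Navier--Stokes equations.

On a quantum computer, the \textit{linear encoding} assigns a qubit to every bit and saves no memory~\cite{love}. \textit{Sublinear encodings} hold the position in superposition and use $O(\log N)$ qubits, but the algorithms based on them measure and reinitialize the state at each time step~\cite{zamora,fsd}. One would like a small encoding that can be evolved for many steps.

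Two impossibility results bear on this goal. Schalkers and M\"oller~\cite{sm} proved that collision is not unitary in the amplitude encoding of the velocities, and that streaming is not unitary in the computational basis encoding. Fonio, Sagaut and Di Molfetta~\cite{fsd} allowed arbitrary states in the cell register. They showed that streaming by a quantum walk is incompatible with the orthogonality of these states, and left more general streaming procedures as an open problem. Both results fix the form of the encoding, and neither bounds the number of qubits.

On the positive side, the \textit{space-time encoding}~\cite{sm,gsm} attaches to each position the whole neighborhood that can influence it within $T$ steps. On the square lattice with four velocities it uses $8T^2+8T+4$ qubits besides the position register. To our knowledge, no matching lower bound was known. The limitations of encodings of the whole lattice are still listed as future work in~\cite{fds26}.

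A separate line of work counts copies of the initial state. Following Lewis et al.~\cite{lewis}, Ameri et al.~\cite{ameri} proved that preparing the amplitude-encoded solution at time $T$ takes $\Omega(T^2)$ copies for the Korteweg--de Vries equation and $e^{\Omega(T)}$ copies for the Euler equations. These arguments follow the overlap of two states in a prescribed encoding. They do not constrain the size of an arbitrary encoding.

We use communication complexity instead of overlaps. The general tools are known. They are the link between unbounded-error communication and sign rank~\cite{ps,inry}, Forster's bound~\cite{forster}, and the application of communication complexity to cellular automata~\cite{drt,gmrt}. It is also known that lattice gases can compute: Squier and Steiglitz~\cite{ss} embedded a universal one-dimensional automaton in FHP, and Moore and Nordahl~\cite{mn} proved that predicting HPP and FHP-III is P-complete. Tight bounds require a computation with further properties. It must use a constant fraction of the available bits, work without obstacles, and be unaffected by the random collisions of FHP. Constructing such computations is the main part of this paper.

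Our contributions are the following:
\begin{itemize}
\item for D1Q3, HPP and FHP, the smallest encoding that supports collision and streaming has $\Theta(N)$ qubits (Theorem~\ref{th:closed});
\item for $T$ steps of HPP or FHP, the space-time encoding is optimal up to a constant factor among all one-pass algorithms, and we bound algorithms with several passes or with oracle queries (Theorem~\ref{th:time});
\item for every deterministic \dnqv{} model, we characterize the collisions that are compatible with the encoding of~\cite{fsd} under arbitrary unitary streaming (Property~\ref{pr:sub}).
\end{itemize}
Sec.~\ref{sec:models} defines the models, and Sec.~\ref{sec:methods} states the results and the methods. These are applied to D1Q3 in Sec.~\ref{sec:d1q3} and to HPP and FHP in Sec.~\ref{sec:fhp}.

\section{Classical models}\label{sec:models}

The lattice is periodic with side $L$, so $N=L$ in one dimension and $N=L^2$ in two. A \textit{slot} is a pair $(z,i)$ consisting of a site $z$ and the index of a velocity $c_i$. A configuration $\eta$ gives each slot an occupation $n_i(z)\in\{0,1\}$, and $\eta(z)$ denotes the cell at $z$. Streaming $S$ moves the bit in $(z,i)$ to $(z+c_i,i)$, so $S^L$ is the identity. The collision $C$ acts separately on every cell and leaves unchanged all cell states not listed below. One time step is $C$ followed by $S$.

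Each model has two unit velocities pointing right and left, whose occupations we write $n_+$ and $n_-$. The other slots of a cell are called \textit{auxiliary}.

\subsection*{D1Q3}
The only auxiliary slot holds a rest particle. The collision exchanges the state consisting of a rest particle alone with the state consisting of the two moving particles alone.

\subsection*{HPP}
The velocities are $\pm(1,0)$ and $\pm(0,1)$. An \textit{axis} is a pair of opposite velocities. It is \textit{balanced} in a cell if it is full or empty there, and \textit{unbalanced} otherwise. The collision exchanges the two states that have one full axis and one empty axis.

\subsection*{FHP}
In the basis formed by two adjacent lattice directions, the velocities are
\[
c_0=(1,0),\qquad c_1=(0,1),\qquad c_2=(-1,1),\qquad c_{i+3}=-c_i ,
\]
with $n_+=n_0$ and $n_-=n_3$. We use the zero-momentum collisions, as in~\cite{fsd}:
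\begin{itemize}
\item[$B_2$:] a state with one full and two empty axes becomes one of the other two such states, at random;
\item[$B_3$:] the states with occupied velocities $\{0,2,4\}$ and $\{1,3,5\}$ are exchanged;
\item[$B_4$:] a state with one empty and two full axes becomes one of the other two such states, at random.
\end{itemize}
Thus a cell can collide only if its axes are all balanced or all unbalanced. Every trajectory statement below holds for \textit{all} outcomes of the random choices.

\section{Encodings and methods}\label{sec:methods}

\subsection{Encodings}

The sublinear encoding of~\cite{fsd}, with an arbitrary unit vector $\ket{\psi_s}$ for each cell state $s$, is
\begin{equation}\label{eq:sub}
\ket{\Psi_\eta}=\frac1{\sqrt N}\sum_z\ket z\ket{\psi_{\eta(z)}} .
\end{equation}
For this form, the question of general streaming has a short answer, proved in \ref{app}.

\begin{property}\label{pr:sub}
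Consider a \dnqv{} model whose velocities are distinct modulo $L$ and whose collision is deterministic and fixes the empty cell. The following are equivalent.
\begin{itemize}
\item[(i)] There are distinct unit vectors $\ket{\psi_s}$ and unitaries $\hat S,\hat C$ such that $\hat S\ket{\Psi_\eta}=\ket{\Psi_{S\eta}}$ and $\hat C\ket{\Psi_\eta}=\ket{\Psi_{C\eta}}$ for all $\eta$.
\item[(ii)] The collision is a fixed permutation of the velocities.
\end{itemize}
\end{property}

Our main results do not assume the form \eqref{eq:sub}, nor unitarity.

\begin{definition}
An \textit{encoding} assigns a $q$-qubit density matrix $\rho_\eta$ to each configuration. It is \textit{closed} if there are completely positive maps $\mathcal S$ and $\mathcal C$ such that, for all $\eta$:
\begin{itemize}
\item $\mathcal S(\rho_\eta)$ is a positive multiple of $\rho_{S\eta}$;
\item $\mathcal C(\rho_\eta)$ is a nonzero, nonnegative combination of the states $\rho_{\eta'}$, where $\eta'$ ranges over the possible outcomes of the collision on $\eta$.
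\end{itemize}
It is \textit{readable} if each slot has an observable $\hat O$ such that $\Tr(\hat O\rho_\eta)$ is positive when the slot is empty and negative when it is occupied.
\end{definition}

The maps may involve ancillas, measurements, and postselection with arbitrarily small success probability. In particular, linear combinations of unitaries are allowed.

\begin{theorem}\label{th:closed}
Every closed and readable encoding satisfies
\[
q\ge\frac14\Big\lfloor\frac{N-2}{16}\Big\rfloor\quad\text{for D1Q3},\qquad
q\ge\frac14\Big\lfloor\frac{L-2}{16}\Big\rfloor\Big\lfloor\frac L{48}\Big\rfloor\quad\text{for HPP and FHP}.
\]
The same bounds hold if $\mathcal S,\mathcal C$ are channels and closure holds only up to an error $\varepsilon$ in trace norm, provided that $\|\hat O\|\le1$ and $|\Tr(\hat O\rho_\eta)|>\varepsilon NL$ for all slots and all $\eta$.
\end{theorem}

The linear encoding is closed and readable with $vN$ qubits, so the optimum is $\Theta(N)$. The bound is caused by the collisions. Without them, Eq.~\eqref{eq:sub} with $\ket{\psi_s}=v^{-1/2}\sum_i\ket i\ket{s_i}$ is closed and readable on $O(\log N)$ qubits.

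An algorithm could avoid Theorem~\ref{th:closed} by merging collision with streaming, by changing its encoding in time, or by stopping after $T$ steps. The next model allows all of this and only restricts how often the initial data are read.

\begin{definition}
A \textit{$p$-pass simulator} has a memory of $q$ qubits, including any classical memory, which starts in a fixed state. It visits all sites $p$ times in one fixed but arbitrary order. At each visit it applies a trace-nonincreasing completely positive map, which may depend on the pass, the site and the initial cell at that site. It ends with a measurement, and the run returns $0$, $1$ or \textit{failure}.

A \textit{target} is a slot together with a time $t\le T$. The maps and the measurement may depend on the target. The simulator is \textit{blind} if only the measurement does. It is \textit{correct} if, whenever the initial configuration determines the occupation of the target with certainty, this value is returned with strictly greater probability than its complement.
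\end{definition}

The linear encoding, the encoding \eqref{eq:sub}, the space-time encoding and their tensor powers can all be prepared in one pass. Any later processing is part of the final measurement.

\begin{theorem}\label{th:time}
There is a constant $c>0$ such that the following hold for HPP and FHP whenever $m=\min(T,L)\ge2500$.
\begin{itemize}
\item[(i)] Every correct $p$-pass simulator satisfies $pq\ge cm^2$.
\item[(ii)] The least memory of a correct blind one-pass simulator is $\Theta(m^2+\log N)$.
\item[(iii)] Suppose that an algorithm with unlimited memory accesses the initial data only through queries of the form $\sum_z\ket z\bra z\otimes\hat U(z,\eta(z))$, with $\hat U$ unitary. If it is correct in the same sense, it makes at least $cm^2$ queries for some target.
\end{itemize}
\end{theorem}

Some restriction on the preparation is necessary here. For a deterministic gas, the precomputed history up to time $T$ fits in the amplitudes of $O(\log(NT))$ qubits.

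\subsection{Inner products and sign rank}

Forster's theorem~\cite{forster} states that a real $\nu\times\nu$ matrix whose entries have the signs of a $\pm1$ matrix $H$ has rank at least $\nu/\|H\|$, where $\|H\|$ is the spectral norm. The matrix $H_{ab}=(-1)^{a\cdot b}$, with $a,b\in\{0,1\}^k$, has norm $2^{k/2}$. Therefore
\begin{equation}\label{eq:forster}
\operatorname{sign}M_{ab}=(-1)^{a\cdot b}\ \text{ for all }a,b\quad\Longrightarrow\quad\operatorname{rank}M\ge2^{k/2}.
\end{equation}

\begin{lemma}\label{le:rank}
Suppose there are configurations $\eta_a$, words $w_b$ in the letters $C$ and $S$, and a slot with the following property. For all $a,b\in\{0,1\}^k$, applying $w_b$ to $\eta_a$ leaves the occupation $a\cdot b\bmod 2$ in this slot, for all collision outcomes. Then every closed and readable encoding has $q\ge k/4$. If the words have at most $NL$ letters, the same holds under the approximate hypotheses of Theorem~\ref{th:closed}.
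\end{lemma}

\begin{proof}
Let $\mathcal W_b$ be the composition of $\mathcal C$ and $\mathcal S$ given by $w_b$, and let $\hat O$ be the observable of the slot. Put
\[
M_{ab}=\Tr\big[\hat O\,\mathcal W_b(\rho_{\eta_a})\big]=\Tr\big[\mathcal W_b^\dagger(\hat O)\,\rho_{\eta_a}\big].
\]
By closure, $\mathcal W_b(\rho_{\eta_a})$ is a nonzero, nonnegative combination of encodings of the possible final configurations. Hence $M_{ab}$ has sign $(-1)^{a\cdot b}$. The second expression is a scalar product in the real space of Hermitian matrices, which has dimension $4^q$. By \eqref{eq:forster}, $4^q\ge2^{k/2}$.

In the approximate case, channels contract the trace norm, so the errors add up to at most $\varepsilon NL$. This cannot change any sign.
\end{proof}

\subsection{Tokens and gates}\label{sec:tokens}

On a row of the lattice, take $n_+=1$, $n_-=0$ as the \textit{reference state} and define
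\[
r=1-n_+,\qquad l=n_- .
\]
We say that a site holds a \textit{right token} if $r=1$ and a \textit{left token} if $l=1$. Streaming moves each token one site in its direction.

For $\kappa\in\{0,1\}$, the auxiliary slots of a cell form a \textit{$\kappa$-gate} if they all contain $\kappa$. In all three models the collision then acts on the tokens deterministically:
\begin{equation}\label{eq:gates}
\text{0-gate: }(r,l)\mapsto(r\vee l,\ r\wedge l),\qquad
\text{1-gate: }(r,l)\mapsto(r\wedge l,\ r\vee l).
\end{equation}
Indeed, at a 0-gate the only colliding state has $n_+=n_-=1$, and both particles pass to auxiliary slots. At a 1-gate the only colliding state has $n_+=n_-=0$, and both slots are filled. In FHP these are $B_2$ and $B_4$, whose random choices affect only the auxiliary slots.

A lone token therefore leaves a 0-gate to the right and a 1-gate to the left. The gate itself changes only when it reverses a token, and we then call it \textit{spent}. For D1Q3 this is a walk among flipping scatterers, of the kind studied in~\cite{gbcb}.

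\section{Application to the D1Q3 model}\label{sec:d1q3}

We construct the data for Lemma~\ref{le:rank} with a single token, which acts as a read head. Steering a marker by global operations is an idea familiar from globally controlled computers~\cite{lloyd}.

The \textit{phase} is the number of streaming steps applied so far, modulo $L$. Any phase can be reached from any other with fewer than $L$ steps. A change of phase by $\Delta$, positive or negative, displaces a right token by $\Delta$ and a left token by $-\Delta$.

\subsection{One block}

A \textit{block} depends on a bit $\alpha$, stored in the configuration, and a bit $\beta$, which selects the word. Positions and phases are measured from the origin of the block. On entry the phase is $0$ and there is a right token at position $2s$, with $s\in\{0,1\}$.

The word visits the phases
\begin{equation}\label{eq:phases}
-1,\quad 3,\quad 0,\quad 2,\quad -8,\quad -6
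\end{equation}
in this order and applies $C$ at each of them, except that the first two collisions are omitted if $\beta=0$. It then returns to phase $0$. The word has fewer than $7L$ letters.

Place rest particles at the positions $-3,-2,0,4,6,14$, and none at $-1,2,5,8,10,12$. Place rest particles at $1$ and $3$ exactly when $\alpha=1$. A site is a 1-gate if it has a rest particle and a 0-gate otherwise. Sites without a token never collide. By \eqref{eq:gates}, the token follows Table~\ref{tab:block}, in which no row visits a position twice. It ends as a right token at $16+2(s\oplus\alpha\beta)$.

\begin{table}[ht]
\centering
\begin{tabular}{cc|rrrrrr|c}
$s$&$\alpha\beta$&$-1$&$3$&$0$&$2$&$-8$&$-6$&exit\\ \hline
0&0&$-1\gr$&$3\gr$&$\mathbf{0}\gl$&$-2\gl$&$\mathbf{8}\gr$&$10\gr$&16\\
1&0&$1\gr$&$5\gr$&$2\gr$&$\mathbf{4}\gl$&$14\gl$&$\mathbf{12}\gr$&18\\
0&1&$-1\gr$&$\mathbf{3}\gl$&$6\gl$&$4\gl$&$14\gl$&$\mathbf{12}\gr$&18\\
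1&1&$\mathbf{1}\gl$&$-3\gl$&$0\gl$&$-2\gl$&$\mathbf{8}\gr$&$10\gr$&16
\end{tabular}
\caption{The token in one block. Each column is a phase of \eqref{eq:phases}. An entry gives the position of the token and its direction after the collision, if one is applied. Reversals are in bold.}\label{tab:block}
\end{table}

\subsection{Closed encodings}

\begin{proof}[Proof of Theorem~\ref{th:closed} for D1Q3]
Let $k=\lfloor(N-2)/16\rfloor$. For $0\le g<k$, place a block with $\alpha=a_g$ at the origin $16g$. The blocks lie in $16k+2\le N$ consecutive sites. The only position prescribed twice is position $14$ of a block, which is position $-2$ of the next, and both prescriptions put a rest particle there. Gates are spent only at the positions $0,1,3,4,8,12$, which no other block visits.

Leave the remaining rest slots empty, and put the moving slots in the reference state except for one right token at $0$. This defines $\eta_a$. Let $w_b$ concatenate the words of the blocks, with $\beta=b_g$ in block $g$. It has at most $7kL\le NL$ letters.

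By induction on $g$, the token ends at $16k+2(a\cdot b\bmod2)$. A right token is a missing particle, so $n_+(16k)=a\cdot b\bmod 2$. Lemma~\ref{le:rank} applies.
\end{proof}

\section{Application to the HPP and FHP models}\label{sec:fhp}

\subsection{Confining the collisions to one row}

We put every row $y\ne0$ in the reference state and keep all tokens in row $0$. The rest of the lattice serves as a supply of gates. This subsection applies both to the periodic lattice and to $\Z^2$, where phases are integers.

Each auxiliary velocity has vertical component $\pm1$, so each auxiliary bit is in row $0$ at exactly one phase. The \textit{crossing} $(x,\tau)$ is the set of auxiliary bits that are at the site $(x,0)$ at phase $\tau$. \textit{Layer} $\tau$ is the set of all crossings with phase $\tau$. The crossings partition the auxiliary bits, so the initial configuration can prescribe their contents independently. At phase $\tau$, a site at height $y$ takes its upward bits from layer $\tau-y$ and its downward bits from layer $\tau+y$.

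Set $u=(0,1)$ in both models. Set $u'=(0,-1)$ in HPP and $u'=c_5=(1,-1)$ in FHP. We give each layer a type $\kappa\in\{0,1\}$ and fill each of its crossings in one of three ways.
\begin{itemize}
\item A \textit{gate} has all bits equal to $\kappa$.
\item An \textit{idle crossing} is a gate with one bit flipped. In HPP this is the upward bit. In FHP it is $n_1$ if $\kappa=0$ and $n_2$ if $\kappa=1$.
\item A \textit{data crossing} with bits $\alpha,\beta$ is allowed only if $\kappa=0$. It has $1-\alpha$ on the velocity $u$, $1-\beta$ on the velocity $u'$, and $0$ elsewhere.
\end{itemize}
A layer is \textit{fresh} until $C$ is first applied at its phase.

\begin{lemma}\label{le:confine}
In both models the following hold.
\begin{itemize}
\item[(a)] No collision occurs at an idle crossing, whatever tokens are present.
\item[(b)] A lone left token at a data crossing is reversed if $\alpha\beta=1$. Otherwise no collision occurs.
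\item[(c)] A site of row $0$ without tokens does not collide if its crossing is of one of the three kinds or is a spent gate.
\item[(d)] Suppose that, whenever $C$ is applied at a phase $\tau$, for every $y\neq0$ at least one of the layers $\tau-y$ and $\tau+y$ is fresh. Then no collision ever occurs outside row $0$.
\end{itemize}
\end{lemma}

\begin{proof}
In HPP a collision needs two balanced axes. An idle crossing has an unbalanced vertical axis, which gives (a). The reference state has an unbalanced horizontal axis, which gives (c) and (d). In (b) the horizontal axis is full, so a collision occurs exactly when the vertical axis is empty.

In FHP an idle crossing has one balanced and one unbalanced axis, which gives (a). In (b) the horizontal axis is full, so a collision needs all axes to be balanced. Since $n_2=n_4=0$, this means $n_1=n_5=0$, and the crossing is then a 0-gate.

A cell in the reference state can collide only through $B_3$, which requires
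\begin{equation}\label{eq:danger}
(n_1,n_2)=(0,1)\quad\text{and}\quad(n_4,n_5)=(1,0).
\end{equation}
The first pair moves up and the second moves down. As initially filled, a layer of type $0$ has $n_2=n_4=0$ in all its crossings, and a layer of type $1$ has $n_1=n_5=1$ in all its crossings. Such a layer can supply neither pair in \eqref{eq:danger}. A spent gate has balanced axes and also violates \eqref{eq:danger}. This proves (c).

For (d), consider a first collision outside row $0$. Until then, all other rows have stayed in the reference state and fresh layers have kept their initial contents. One of the two pairs in \eqref{eq:danger} comes from a fresh layer, which is impossible.
\end{proof}

\subsection{Closed encodings}

\begin{proof}[Proof of Theorem~\ref{th:closed} for HPP and FHP]
Let $G=\lfloor(L-2)/16\rfloor$ and $R=\lfloor L/48\rfloor$, and assume $k=GR\geq1$. We use the block of Sec.~\ref{sec:d1q3} in $R$ \textit{bands} of $G$ blocks each. For $0\le\mu<R$ and $0\le g<G$, block $g$ of band $\mu$ has its origin at phase $24\mu$ and position $16(\mu G+g)+24\mu$.

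The layers $24\mu+\{-1,3,0,2\}$ have type $1$, and all other layers have type $0$. Relative to the origin of each block, put gates at the crossings
\[
(0,0),\quad(4,2),\quad(8,-8),\quad(12,-6),
\]
and also at $(1,-1)$ and $(3,3)$ if the bit $\alpha$ of the block is $1$. All other crossings are idle. Start with one right token at the origin. This defines $\eta_a$ for $a\in\{0,1\}^k$, with one bit per block. The word $w_b$ runs through the blocks in order and applies $S^{24}$ between consecutive bands. It has at most $8kL\le NL$ letters.

We first check the hypothesis of Lemma~\ref{le:confine}(d). Collisions in band $\mu$ are applied at phases in $24\mu+A$, where
\[
A=\{-8,-6,-1,0,2,3\}.
\]
The set $A$ has no three-term arithmetic progression. Indeed, the midpoints of its pairs of equal parity are $-7,-4,-3,-2$ and $1$.

Suppose that $C$ is applied at $\tau\in24\mu+A$ and that, for some $y\not\equiv0$, neither of the layers $\tau\pm y$ is fresh. All phases at which $C$ is applied lie in an interval of length $24R-13<L/2$. The three layers therefore form a nontrivial progression $\tau_1<\tau<\tau_2$ in the integers, and not only modulo $L$. Later bands are still fresh, so $\tau_2\le24\mu+3$. Then
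\[
\tau_1=2\tau-\tau_2\ge24\mu-19>24(\mu-1)+3 .
\]
Thus all three phases belong to band $\mu$, which contradicts the property of $A$. Hence no collision occurs outside row $0$.

The blocks of one band lie in $16G+2\le L$ consecutive positions, and no block visits a gate of another block. In each column of Table~\ref{tab:block}, the token is either at the gate listed above for that phase or at an idle crossing. By \eqref{eq:gates} and Lemma~\ref{le:confine}(a,c), the table again describes its motion. The factor $S^{24}$ carries the token from the exit of one band to the entry of the next.

The token thus ends as a right token at $X+2(a\cdot b\bmod2)$, for a fixed $X$. Hence $n_+(X,0)=a\cdot b\bmod2$, and Lemma~\ref{le:rank} applies.
\end{proof}

\subsection{Circuits computed by the time evolution}

We now let the gas run normally, so that the phase is the time. To process $\Omega(T^2)$ bits in $T$ steps, we use $\Omega(T)$ tokens in parallel.

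\begin{lemma}\label{le:ip}
Let $K\ge1$, and let $E$ be any set of points $(x,t)\in(32\Z)^2$ with $-96K<x\le0$ and $0<t<32K$. There is a family of initial configurations on $\Z^2$ in which each $e\in E$ is a data crossing with arbitrary bits $\alpha_e,\beta_e$, and all other bits are fixed, with the following property. A fixed slot, at a fixed time at most $608K$, has occupation
\[
\gamma+\sum_{e\in E}\alpha_e\beta_e\pmod2
\]
for all collision outcomes, where $\gamma$ is a constant.
\end{lemma}

\begin{proof}
Give layer $t$ the type $t\bmod2$, and let every crossing be a gate unless stated otherwise. At time $t$ the layer $t+|y|$ is fresh for each $y\ne0$. By Lemma~\ref{le:confine}(d), all collisions take place in row $0$.

\textit{Wires.} We place tokens only on even sites at time $0$, so at time $t$ they occupy sites $x\equiv t\pmod2$. For these sites, define the \textit{wire} values $\omega_{x-1}=r(x)$ and $\omega_x=l(x)$, before the collision. If the collision gives $(r',l')$, streaming yields the new values $(\omega_{x-1},\omega_x)=(l',r')$.

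An idle crossing therefore swaps its two wires. By \eqref{eq:gates}, a gate of either type puts the maximum of the two values on the even wire and the minimum on the odd wire.

\textit{Registers.} Call the even wires \textit{registers}. Round $j\geq1$ consists of the steps at times $4j-1,\dots,4j+2$. Between rounds all odd wires will be $0$. Gates alone then change nothing.

To act in round $j$ on adjacent registers $(\omega_{x-2},\omega_x)=(\xi,\zeta)$, make the crossing $(x-1,4j-1)$ idle. This moves $\xi$ to wire $x-1$, and the two values meet at the crossing $(x,4j)$. The gate at $(x-1,4j+1)$ then moves the content of wire $x-1$ to the empty register $x-2$. According to the choice made at $(x,4j)$, the round performs
\[
\begin{array}{lll}
\text{gate:}&(\xi,\zeta)\mapsto(\xi\wedge\zeta,\ \xi\vee\zeta)&\text{(compare)},\\
\text{idle:}&(\xi,\zeta)\mapsto(\zeta,\ \xi)&\text{(swap)},\\
\text{data:}&(0,1)\mapsto(1-\alpha\beta,\ \alpha\beta)&\text{(read)}.
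\end{array}
\]
The last line is Lemma~\ref{le:confine}(b). Only the wires $x-2$, $x-1$ and $x$ change, so disjoint pairs of registers can be treated in the same round.

\textit{Logical bits.} We use the standard dual-rail representation. Logical bit $i$ has the value $\sigma$ if $(\omega_{4i-2},\omega_{4i})=(\bar\sigma,\sigma)$, where $\bar\sigma=1-\sigma$. A read turns a logical $1$ into $\alpha\beta$.

Two adjacent logical bits occupy four registers $(\bar\sigma,\sigma,\bar\sigma',\sigma')$. Swap the middle two, compare the first two and the last two, and swap the middle two again. The result is
\[
(\bar\sigma\wedge\bar\sigma',\ \ \sigma\wedge\sigma',\ \ \bar\sigma\vee\bar\sigma',\ \ \sigma\vee\sigma').
\]
Comparing the first two and the last two once more gives $(0,\overline{\sigma\oplus\sigma'},\sigma\oplus\sigma',1)$. Two swaps move the last entry to the second place. These six rounds perform the logical operation
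\[
\text{merge:}\qquad(\sigma,\sigma')\mapsto(1,\ \sigma\oplus\sigma').
\]

\textit{The computation.} Start with the logical bits $-24K<i\le1$ equal to $1$ and all other wires equal to $0$. For each $e=(x,t)\in E$, read into bit $x/4$ in round $t/4$, and merge the bits $x/4$ and $x/4+1$ in the next six rounds. This adds $\alpha_e\beta_e$ to bit $x/4+1$ and restores bit $x/4$ to $1$. Since $x/4$ and $t/4$ are multiples of $8$, these operations do not overlap, and every read finds a logical $1$. They are complete before round $8K$.

Starting in round $8K$, merge consecutive logical bits from left to right. The $24K$ merges take $144K$ rounds and are complete by time $608K$. The register $\omega_4$ then holds the sum modulo $2$ of all logical bits, which is $1+\sum_e\alpha_e\beta_e$. Finally, $\omega_4$ is the occupation of a slot or its complement.
\end{proof}

\subsection{Simulation of $T$ time steps}

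It remains to fit Lemma~\ref{le:ip} to a reading order that we do not control. The bits of the data crossing $(x,t)$ start at the sites $(x,0)-tu$ and $(x,0)-tu'$. These sites differ by $th$, where
\[
h=u-u'=(0,2)\ \text{ for HPP},\qquad h=(-1,2)\ \text{ for FHP}.
\]
The reflection $(x,y)\mapsto(-y,-x)$ is a symmetry of both models. It exchanges $h$ with $h'=(-2,0)$ for HPP and with $h'=(-2,1)$ for FHP.

\begin{proof}[Proof of Theorem~\ref{th:time}]
Let $K=2\lfloor m/2500\rfloor$, so that $1216K+1\le m$ and $K=\Omega(m)$. The sites
\[
z_{ij}=32(ih'+jh),\qquad0\le i,j<K,
\]
are distinct on the periodic lattice. Color red the $K^2/2$ of them that are read first, and color the others blue.

\textit{Choosing a row.} For independent uniform indices, $z_{ij}$ and $z_{i'j'}$ have different colors with probability $1/2$. When they do, $z_{ij'}$ differs in color from one of them. So one of the pairs $(z_{ij},z_{ij'})$ and $(z_{ij'},z_{i'j'})$ is bichromatic with probability at least $1/4$. After applying the reflection if necessary, we may assume that it is the first. There are then at least $K^3/8$ bichromatic pairs $(z_{ij},z_{ij'})$ with $j<j'$.

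For such a pair, put $t=32(j'-j)$. Under streaming, the bit of velocity $u$ at $z_{ij}$ and the bit of velocity $u'$ at $z_{ij'}$ meet at time $t$ at the site
\[
32(-2i,\ j+j')\ \text{ for HPP},\qquad32(-2i-j,\ i+j+j')\ \text{ for FHP}.
\]
The height of this site takes fewer than $3K$ values. Hence some row receives $k\ge K^2/24$ bichromatic pairs. Their $2k$ sites are distinct, because a site and the row determine $t$ and the other site of the pair.

Take this row as row $0$, and apply Lemma~\ref{le:ip} to the set $E$ of these $k$ crossings. The resulting target has time at most $608K\le T$. It depends only on the initial cells in a square of side $1216K+1\le L$, which must contain the $2k$ data sites. Copy this square onto the periodic lattice and leave the other sites empty.

For each $e\in E$, call $a_e$ the one of $\alpha_e,\beta_e$ that is stored at a red site, and call $b_e$ the other. The occupation of the target is $\gamma+a\cdot b\bmod2$ with certainty.

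\textit{Part (i).} Cut the reading order after the last red site. Pass $j$ then consists of a map $\mathcal A^{(j)}_a$ that depends only on $a$, followed by a map $\mathcal B^{(j)}_b$ that depends only on $b$. The probability of returning $0$ minus that of returning $1$ is
\[
M_{ab}=\Tr\big[\hat O\;\mathcal B^{(p)}_b\mathcal A^{(p)}_a\cdots\mathcal B^{(1)}_b\mathcal A^{(1)}_a(\rho_0)\big],
\]
with $\hat O$ and $\rho_0$ fixed. By correctness, $(-1)^\gamma M_{ab}$ has sign $(-1)^{a\cdot b}$.

Expand in a basis of Hermitian matrices at each of the $2p-1$ junctions between maps. This writes $M_{ab}$ as a sum of $4^{q(2p-1)}$ products of a function of $a$ and a function of $b$. By \eqref{eq:forster}, $2q(2p-1)\ge k/2$. Therefore $pq\ge k/8\ge K^2/192$.

\textit{Part (ii).} For a blind simulator, consider the observables $\hat O$ of the $vN$ targets at time $0$. As $\eta$ varies, their expectations take all $2^{vN}$ sign patterns. They are thus linearly independent, since the signs of the coefficients of a linear relation would give a forbidden pattern. Hence $4^q\ge vN$. Together with (i), this gives $q=\Omega(m^2+\log N)$.

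The upper bound is the space-time encoding of~\cite{sm}. If $2T+1<L$, prepare a uniform superposition of positions $z$. During the pass, copy the cells of the square of side $2T+1$ centered at $z$ into a second register. At the end, measure $z$ and report failure unless it is the site of the target. Otherwise evolve the stored cells and return the occupation. This uses $\lceil\log_2N\rceil+v(2T+1)^2$ qubits. If $2T+1\ge L$, store the whole lattice in $vN=O(m^2)$ qubits.

\textit{Part (iii).} We use the polynomial method~\cite{bbcmw}. Set $b=(1,\dots,1)$, so that the target is the parity of $a$ or its complement. Each cell contains at most one bit of $a$, so the matrix entries of a query are affine functions of $a$. After $Q$ queries, with measurements deferred to the end, the difference of the two output probabilities is a polynomial $f(a)$ of degree at most $2Q$.

Correctness gives $\sum_a(-1)^{a_1+\dots+a_k}f(a)\ne0$, because all the terms have the same sign. This sum vanishes for every polynomial of degree less than $k$. Hence $Q\ge k/2\ge K^2/48$.
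\end{proof}

\section{Conclusion}\label{sec:conclusion}

The obstruction found in~\cite{sm,fsd} does not depend on the cell states, on quantum walks or on unitarity. For D1Q3, HPP and FHP, supporting both collision and streaming costs $\Theta(N)$ qubits in the best encoding. For HPP and FHP, a one-pass simulation of $T$ steps costs $\Theta(\min(T^2,N)+\log N)$ qubits. Classical randomized algorithms attain the same memory in both settings, so the quantum saving is at most a constant factor. We have not tried to optimize the constants.

The bounds concern individual occupation numbers and worst-case initial data. They do not exclude an advantage for coarse-grained hydrodynamic quantities or for special families of flows. Two further questions remain open. The first is the analogue of Theorem~\ref{th:time} for D1Q3. The second is whether Theorem~\ref{th:closed} survives when only the combined time step is implemented and the preparation of the encoding is unrestricted.

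\appendix

\section{Sublinear encoding of the space}\label{app}

\begin{proof}[Proof of Property~\ref{pr:sub}]
Assume (i), and put $D(s,s')=\|\psi_s-\psi_{s'}\|^2$. By \eqref{eq:sub},
\[
N\,\|\Psi_\eta-\Psi_{\eta'}\|^2=\sum_zD\big(\eta(z),\eta'(z)\big),
\]
and both unitaries preserve this quantity.

Let $\eta$ and $\eta'$ have the cells $s$ and $s'$ at the origin and be empty elsewhere. Streaming sends the $v$ bits of the origin to $v$ different sites. Writing $e_i$ for the cell with a single particle of velocity $c_i$, we obtain
\[
D(s,s')=\sum_{i:\,s_i\ne s_i'}D(0,e_i).
\]
Each $D(0,e_i)$ is positive because the vectors are distinct. So $D$ is a weighted Hamming distance on $\{0,1\}^v$. In particular, for $v\ge2$ the vectors cannot be orthonormal, which recovers the obstruction of~\cite{sm,fsd}.

Applying $\hat C$ to uniform configurations gives $D(Cs,Cs')=D(s,s')$, so the collision is a bijection of the cell states. Two distinct states differ in exactly one bit if and only if no third state $s''$ satisfies $D(s,s'')+D(s'',s')=D(s,s')$. The collision preserves this relation and is thus an automorphism of the hypercube graph. Such an automorphism fixing $0$ is a permutation of the coordinates, which proves (ii).

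Conversely, assume (ii) and take $\ket{\psi_s}=v^{-1/2}\sum_i\ket i\ket{s_i}$, as in the appendix of~\cite{fsd}. Streaming is the unitary $\ket z\ket i\mapsto\ket{z+c_i}\ket i$, and the collision is a permutation of the states $\ket i$.
\end{proof}

\end{document}
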